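\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\d{\mathrm{d}}
\def\eps{\varepsilon}
\def\Capa{\mathrm{Cap}}
\def\cR{\mathcal{R}}
\def\cL{\mathcal{L}}
\def\qed{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Local survival of $1$-dimensional critical branching L\'evy processes:\\
long jumps and the endpoint $\alpha=1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(Z_t)_{t\ge0}$ be a critical branching L\'evy process on $\R$. Its motion is centered, non-lattice and of finite variance, and its offspring law has stable index $\alpha$. Hou, Ren and Song found the probability that a bounded set $A$ is occupied at time $t$, and the associated Yaglom limit, when $\alpha\in(1,2]$ and the motion has a moment of order greater than $2\alpha/(\alpha-1)$. We go beyond both restrictions. For $1<\alpha<5/3$, long jumps create new Yaglom limits. Where the limiting super-Brownian motion has zero density, one sees either a stationary branching system with a random immigration rate or a mixed stable law of index $(5-3\alpha)/(3-\alpha)$. Every limit of the local survival probability belongs to a two-parameter family. At the endpoint $\alpha=1$, under a condition of Zubkov's type, the probability of occupying $A$ given survival converges to an explicit Gaussian function of the starting point if and only if the jumps satisfy a Weibull-type bound. In that case $\log Z_t(A)$ has a Weibull limit law.
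\end{abstract}

\section{Introduction and main results}

\subsection{Background and motivation}

A branching L\'evy process on $\R$ starts from one particle at a point $x$. Each particle moves as an independent copy of a L\'evy process $(\xi_t,\mathbf P_x)$ and lives for an exponential time of rate $\beta>0$. It is then replaced, at its final position, by $k$ children with probability $p_k$. Let $Z_t$ be the counting measure of the particles at time $t$, and write $\P_x$, $\E_x$ for the law and the expectation. We assume that $\sum_kkp_k=1$ and $p_1<1$, so that
\[
q(t):=\P_0(Z_t\ne0)\to0 .
\]
We are interested in the event that a fixed bounded set $A$ is occupied at a large time $t$.

When the offspring variance is finite, the answer depends strongly on the dimension $d$. Lee \cite{Lee} treated binary branching Brownian motion for all $d$. For branching random walks, the probability is of order $t^{-d/2}$ when $d\ge3$ (Rapenne \cite{Rap}). It is of order $(t\log t)^{-1}$ when $d=2$ (Lalley and Zheng \cite{LZ}; Bai, Chen and Lin \cite{BCL} found the constant and the Yaglom limit).

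For $d=1$, Hou, Ren and Song \cite{HRS} considered offspring laws in the normal domain of attraction of an $\alpha$-stable law, $\alpha\in(1,2]$. They assumed that $\xi$ is centered and non-lattice and that
\begin{equation}\label{HRSmoment}
\mathbf E_0|\xi_1|^{r_0}<\infty\quad\text{for some }r_0>\frac{2\alpha}{\alpha-1}.
\end{equation}
They proved that $\P_{\sqrt ty}(Z_t(A)>0)/q(t)$ converges to the probability that a surviving super-Brownian cluster has positive density at the origin. In particular, the limit does not depend on $A$. They also proved that an occupied set holds of the order of $t^{1/(\alpha-1)-1/2}$ particles.

Two analytic results are close to this one. Cort\'azar, Quir\'os and Wolanski \cite{CQW} obtained the same self-similar profile for nonlocal diffusion with power absorption and a smooth, symmetric, compactly supported kernel. Hughes \cite{Hug} studied superprocesses with symmetric stable motion of index $a<2$. On the line, his results show that the density at a fixed point is positive on survival when $\alpha-1\le a/(1+a)$. Putting $a=2$ formally gives the value $\alpha=5/3$ that appears below.

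The order of the moment in \eqref{HRSmoment} tends to infinity as $\alpha\downarrow1$. This raises two questions. What happens when the jumps are too long for the conclusions of \cite{HRS} to hold? And what happens at $\alpha=1$? The total population at $\alpha=1$ has been studied in \cite{Zub,NW,LS}, but we know of no local spatial result in that case.

To state our hypotheses, put
\[
\psi(v):=\beta\Big(\sum_{k\ge0}p_k(1-v)^k-(1-v)\Big),\qquad K(v):=\frac{\psi(v)}v,\qquad D(t):=\frac1{K(q(t))}.
\]
The function $K(v)=\beta\sum_{j\ge1}(1-(1-v)^j)\sum_{k>j}p_k$ is increasing and concave on $[0,1]$. We extend $K$ and $\psi$ by setting $K(v)=K(1)$ for $v>1$. We have $q'=-\psi(q)$ and $q(0)=1$. The offspring law will satisfy one of the following two conditions.
\begin{itemize}
\item[{\bf(H1)}] $\psi$ is regularly varying at $0$ with index $\alpha\in(1,2]$.
\item[{\bf(H1')}] $D$ is regularly varying at $\infty$ with index $\gamma\in(0,1]$, and $D(t)/t\to0$.
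\end{itemize}
Condition {\bf(H1)} describes the full domain of attraction of an $\alpha$-stable law. With $b:=1/(\alpha-1)$, Karamata's theorem shows that $t/D(t)\to b$ and that $q$ is regularly varying with index $-b$; see \cite{Sla}. Under {\bf(H1')}, $\psi$ is regularly varying with index $\alpha=1$. This is a condition of the type introduced by Zubkov \cite{Zub,LS}. It holds with $\gamma=\delta/(1+\delta)$ if
\begin{equation}\label{example}
\sum_{k\ge n}p_k\sim\frac c{n(\log n)^{1+\delta}},\qquad c,\delta>0.
\end{equation}
On the motion we always assume:
\begin{itemize}
\item[{\bf(H2)}] $\mathbf E_0\xi_1=0$ and $\mathbf E_0\xi_1^2=1$;
\item[{\bf(H3)}] the law of $\xi_1$ is non-lattice.
\end{itemize}
We write $\Pi$ for the L\'evy measure of $\xi$ and $\ell$ for Lebesgue measure.

\subsection{Critical super-Brownian motion}

Let $\alpha\in(1,2]$, and let $T_s$ be the semigroup of standard Brownian motion. Let $\N_y$ be the excursion measure, started at $y$, of super-Brownian motion $(w_s)$ with branching mechanism $b\lambda^\alpha$. For bounded Borel $W\ge0$, the function $V_sW(y):=\N_y(1-e^{-w_s(W)})$ is the unique bounded non-negative solution of
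\begin{equation}\label{Veq}
V_sW=T_sW-b\int_0^sT_{s-r}\big((V_rW)^\alpha\big)\,\d r .
\end{equation}
With this normalization $\N_y(w_s\ne0)=s^{-b}$. Hence $\Q_y:=\N_y(\,\cdot\,;w_1\ne0)$ is a probability measure. We use the following known facts.
\begin{itemize}
\item[(S1)] For each $s>0$, $\N_y$-a.e., $w_s$ has a continuous density $Y_s$ with compact support. See \cite{KS,FMW} and \cite[Lemma 1.1 and proof of Proposition 2.10]{HRS}.
\item[(S2)] For each $s>0$, $\N_y$-a.e., either $Y_s(0)>0$ or $Y_s$ vanishes near $0$. Moreover, the measure $\N_y(Y_s(0)>0)\,\d y$ tends to zero vaguely on $\R\setminus\{0\}$ as $s\downarrow0$. This is \cite[Proposition 2.10 and Remark 2.12]{HRS}, which rest on the uniqueness theorem of Marcus and V\'eron \cite{MV}.
\item[(S3)] Every positive solution $v$ of $\partial_rv=\frac12\partial_y^2v-bv^\alpha$ on $(0,\infty)\times\R$ has an initial trace \cite{MV}. That is, there are a closed set $\Lambda$ and a Radon measure on $\Lambda^c$ such that, as $r\downarrow0$, $v(r,y)\,\d y$ converges vaguely to this measure on $\Lambda^c$, and $\int_Jv(r,y)\,\d y\to\infty$ for every open interval $J$ meeting $\Lambda$.
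\end{itemize}

\subsection{Main results}

Throughout, $A$ is a bounded Borel set with $\ell(A)>0$ and $\ell(\partial A)=0$. Let $\mathcal H$ be the class of non-negative, Riemann integrable Borel functions $h$ with compact support and $\ell(h)>0$. Let $B^+_{Lip}$ be the class of bounded non-negative Lipschitz functions. Put
\[
\Q_{t,y}:=\P_{\sqrt ty}(\,\cdot\mid Z_t\ne0),\qquad n_t:=\frac1{\sqrt t\,q(t)},\qquad Z^{(t)}(g):=q(t)\int g\Big(\frac x{\sqrt t}\Big)Z_t(\d x).
\]
Convergence of $Z^{(t)}$ refers to the weak topology, and convergence of $Z_t/n_t$ to the vague topology.

The first result is \cite[Theorem 1.2]{HRS} without the moment of order greater than $2$ assumed there, and for the full domain of attraction.

\begin{thrm}\label{thm1}
Assume {\bf(H1)}, {\bf(H2)} and {\bf(H3)}. For $y\in\R$, $g\in B^+_{Lip}$ and $h\in\mathcal H\cup\{0\}$,
\[
\lim_{t\to\infty}\Q_{t,y}\big(e^{-Z_t(h)/n_t-Z^{(t)}(g)}\big)=\Q_y\big(e^{-\ell(h)Y_1(0)-w_1(g)}\big).
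\]
In particular, $(Z^{(t)},Z_t/n_t)$ under $\Q_{t,y}$ converges in law to $(w_1,Y_1(0)\ell)$ under $\Q_y$.
\end{thrm}

This does not tell us whether $A$ is occupied on the event $\{Y_1(0)=0\}$. That question is decided by the jumps of size $\sqrt t$. Put $E_+:=(0,\infty)$, $E_-:=(-\infty,0)$ and
\[
\Pi_t(B):=\Pi(-\sqrt tB),\qquad\pi_\pm(t):=\Pi_t(\pm(1,\infty)),\qquad\pi(t):=\pi_+(t)+\pi_-(t)=\Pi(|z|>\sqrt t).
\]
For a measure $\nu$ on $\R\setminus\{0\}$ define
\[
\Theta_\nu:=\infty\ \text{ on }\{Y_1(0)>0\},\qquad\Theta_\nu:=\int Y_1(z)\,\nu(\d z)\ \text{ on }\{Y_1(0)=0\}.
\]
For $a\in[0,\infty)$, let particles immigrate at the points of a Poisson process of intensity $a$ on $(-\infty,0)\times\R$, each starting an independent copy of $Z$. Let $\Xi_a$ be the population at time $0$. Then
\[
\P(\Xi_a(A)=0)=e^{-a\,\Capa(A)},\qquad\Capa(A):=\int_0^\infty\!\!\int_\R\P_x(Z_s(A)>0)\,\d x\,\d s.
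\]
We show in Lemma \ref{lem:loc} that $\Capa(A)<\infty$ whenever $\alpha<5/3$, so that $\Xi_a$ is locally finite. We set $\Xi_\infty(h):=\infty$ for $h\in\mathcal H$, and take the family $(\Xi_a)$ independent of $w$. Consider the following condition.
\begin{itemize}
\item[{\bf(H4)}] For each sign, either (a) $\sup_{t\ge1}n_t\pi_\pm(t)<\infty$, or (b) $n_t\Pi_t(J)\to\infty$ for every open interval $J\subset E_\pm$.
\end{itemize}
Under {\bf(H4)}, every sequence $t\to\infty$ has a subsequence along which $n_t\Pi_t$ converges vaguely on each half-line of type (a). We then write $n_t\Pi_t\to\nu$, where $\nu:=\infty\cdot\ell$ on a half-line of type (b).

\begin{thrm}\label{thm2}
Assume {\bf(H1)}--{\bf(H4)} with $\alpha<5/3$. Let $t\to\infty$ along a sequence for which $n_t\Pi_t\to\nu$. For $y\in\R$ and $h\in\mathcal H$, with values in $[0,\infty]$ for the second coordinate,
\[
\big((Z^{(t)},Z_t(h)),\Q_{t,y}\big)\stackrel{\rm d}{\Longrightarrow}\big((w_1,\Xi_{\Theta_\nu}(h)),\Q_y\big).
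\]
Consequently,
\begin{equation}\label{locsurv}
\frac{\P_{\sqrt ty}(Z_t(A)>0)}{q(t)}\longrightarrow\Q_y\big(1-e^{-\Capa(A)\Theta_\nu}\big).
\end{equation}
Moreover, $(Z^{(t)},Z_t(A))$ given $Z_t(A)>0$ converges in law to $(w_1,\Xi_{\Theta_\nu}(A))$ given $\Xi_{\Theta_\nu}(A)>0$.
\end{thrm}

\begin{remark}\rm
For $c=(c_-,c_+)\in[0,\infty]^2$, let $\nu_c$ have density $(2b-1)c_\pm|z|^{-2b}$ on $E_\pm$. Let $F_c(y)$ be the right-hand side of \eqref{locsurv} for $\nu=\nu_c$. Suppose that $n_t\pi_\pm(t)\to c_\pm$, and that $\pi_\pm$ is regularly varying if $c_\pm=\infty$. Then {\bf(H4)} holds and $n_t\Pi_t\to\nu_c$. Every $c\in[0,\infty]^2$ is compatible with {\bf(H2)} and {\bf(H3)}, because $2b-1>2$.

The limit found in \cite{HRS} is $F_{(0,0)}$, while $F_{(\infty,\infty)}\equiv1$. For $c\in(0,\infty)^2$ the limit depends on $A$, and an occupied set holds only $O(1)$ particles with positive probability. The picture is that the particles at distance of order $\sqrt t$ jump into the neighborhood of $A$ and act there as immigrants.
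\end{remark}

For heavier tails the number of these immigrants tends to infinity, and a third scale appears. Put
\[
\theta:=\frac{2b-3}{2b-1}=\frac{5-3\alpha}{3-\alpha},\qquad\kappa:=\int_0^\infty\!\!\int_\R\N_y\big(1-e^{-Y_r(0)}\big)\,\d y\,\d r.
\]

\begin{thrm}\label{thm3}
Assume {\bf(H1)}, {\bf(H2)} and {\bf(H3)} with $\alpha<5/3$. Suppose that $\pi$ is regularly varying with index $-\rho/2$, that $\pi_\pm(t)/\pi(t)\to a_\pm$, and that $n_t\pi(t)\to\infty$. Let $\nu$ have density $a_\pm\rho|z|^{-\rho-1}$ on $E_\pm$. Let $\tau_t$ be the largest solution of $n_\tau/\tau=n_t\pi(t)$, and put $k_t:=n_{\tau_t}$. Then $0<\kappa<\infty$ and $1\ll k_t\ll n_t$. For $y\in\R$ and $h\in\mathcal H$,
\[
\Big(\Big(Z^{(t)},\frac{Z_t(h)}{k_t}\Big),\Q_{t,y}\Big)\stackrel{\rm d}{\Longrightarrow}\Big(\big(w_1,\ \ell(h)(\kappa\Theta_\nu)^{1/\theta}S\big),\Q_y\Big),
\]
where $S$ is independent of $w$ and $\E e^{-\lambda S}=e^{-\lambda^\theta}$.
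\end{thrm}

For example, if $q(t)\asymp t^{-b}$ and $\Pi(|z|>x)\asymp x^{-\rho}$ with $2<\rho<2b-1$, then $k_t\asymp t^{(2b-1-\rho)/(2\theta)}$.

The next result is a converse, and it makes no assumption on the tails. Put $I(t):=\int_0^t\sqrt s\,q(s)\,\d s$.

\begin{thrm}\label{thm4}
Assume {\bf(H1)}, {\bf(H2)} and {\bf(H3)}.

(i) Let $\alpha<5/3$, and suppose that $\Q_{t,y}(Z_t(A)>0)$ converges as $t\to\infty$ for every $y$. Then the limit equals $F_c$ almost everywhere, for some $c\in[0,\infty]^2$. For each sign, $c_\pm<\infty$ if and only if $n_t\pi_\pm(t)$ is bounded for $t\ge1$, and in that case $n_t\pi_\pm(t)\to c_\pm$.

(ii) Let $\alpha\in(1,2]$. Then $\Q_{t,y}(Z_t(A)>0)\to\Q_y(Y_1(0)>0)$ for every $y$ if and only if
\begin{equation}\label{crit}
n_tI(t)\pi(t)\to0.
\end{equation}
In that case $(Z^{(t)},Z_t/n_t)$ under $\P_{\sqrt ty}(\,\cdot\mid Z_t(A)>0)$ converges in law to $(w_1,Y_1(0)\ell)$ under $\Q_y(\,\cdot\mid Y_1(0)>0)$.
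\end{thrm}

\begin{remark}\rm
Part (ii) contains \cite[Theorems 1.4 and 1.6]{HRS}. Condition \eqref{crit} always holds for $\alpha>5/3$. For the offspring laws of \cite{HRS}, it reads $\Pi(|z|>x)=o(1/(x^2\log x))$ if $\alpha=5/3$, and $\Pi(|z|>x)=o(x^{-(3-\alpha)/(\alpha-1)})$ if $\alpha<5/3$.
\end{remark}

We now turn to $\alpha=1$. Put $\omega(x):=\log(1/q(D(x^2)))$. If $\gamma<1$, then $\omega$ is regularly varying with index $2\gamma(1-\gamma)\le1/2$.

\begin{thrm}\label{thm5}
Assume {\bf(H1')}, {\bf(H2)} and {\bf(H3)}.

(i) Let $\gamma<1$. Then
\begin{equation}\label{gauss}
\lim_{t\to\infty}\frac{\P_{\sqrt ty}(Z_t(A)>0)}{q(t)}=\exp\Big\{-\frac{1-\gamma}2\Big(y^2+\frac1\gamma\Big)\Big\}\quad\text{for every }y\in\R
\end{equation}
if and only if
\begin{equation}\label{weib}
\lim_{x\to\infty}\frac{-\log\Pi(|z|>x)}{\omega(x)}=\infty.
\end{equation}
In that case, for all $y\in\R$ and $x>0$,
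\begin{equation}\label{yag1}
\lim_{t\to\infty}\P_{\sqrt ty}\big(\log Z_t(A)>x\,\omega(\sqrt t)\,\big|\,Z_t(A)>0\big)=\exp\{-x^{1/(1-\gamma)}\}.
\end{equation}

(ii) Suppose that $\gamma=1$, or that $\gamma<1$ and $\log\Pi_t(J)=o(\omega(\sqrt t))$ for every open interval $J$ with $0\notin\overline J$. Then $\P_{\sqrt ty}(Z_t(A)>0)\sim q(t)$ for every $y$.
\end{thrm}

\begin{remark}\rm
In the case \eqref{example}, the limit \eqref{gauss} is $\exp\{-\frac{y^2}{2(1+\delta)}-\frac1{2\delta}\}$, and $\omega(x)\asymp x^{2\delta/(1+\delta)^2}$. The condition $\mathbf E_0e^{|\xi_1|^r}<\infty$ for some $r>1/2$ implies \eqref{weib} for every $\gamma<1$. Part (ii) applies whenever both tails of $\Pi$ are regularly varying.
\end{remark}

\begin{remark}\rm
Some cases remain open. For $\alpha<5/3$, we have no formula for tails that oscillate so strongly that {\bf(H4)} fails. In particular, we give only a sufficient condition for convergence to $F_c$ when $c$ has an infinite entry. For $\alpha=5/3$ and $\alpha=1$, we do not identify the behavior in all the cases where \eqref{crit} or \eqref{weib} fails.
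\end{remark}

From \cite{HRS} we take the rescaled evolution equation and the description of its limits through $Y_1$. Testing the equation against a high power of a cutoff function is a standard device of initial trace theory \cite{MV}. Logarithmic normalizations such as the one in \eqref{yag1} are known for the total population \cite{Zub,NW,LS}. That a logarithmic nonlinearity preserves Gaussian functions is also known; see Alfaro and Carles \cite{AC}.

The paper is organized as follows. Section \ref{S2} collects the basic estimates and reduces the problem under {\bf(H1)} to the computation of an initial trace. Section \ref{S3} computes the trace and proves Theorems \ref{thm1}, \ref{thm2}, \ref{thm3} and \ref{thm4}. Section \ref{S4} proves Theorem \ref{thm5}.

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, whose value may change from line to line, and $\langle F,\phi\rangle:=\int F\phi\,\d y$. Karamata's theorem and Potter's bounds can be found in \cite[Section 1.5]{BGT}.

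\section{Preliminaries}\label{S2}

\subsection{Estimates for the L\'evy process}

Let $P_sf(x):=\mathbf E_xf(\xi_s)$, and let $\chi_\eps$ be the uniform density on $[-\eps,\eps]$.

\begin{lemma}\label{lem:stone}
For every bounded interval $J$,
\[
\lim_{s\to\infty}\sup_{x\in\R}\Big|\sqrt s\,P_s1_J(x)-\frac{\ell(J)}{\sqrt{2\pi}}e^{-x^2/(2s)}\Big|=0.
\]
Consequently $P_s1_J\lesssim(1+s)^{-1/2}$. Also, if $\zeta$ is an independent variable with density $\chi_\eps$, then the density of $(\xi_s+\zeta)/\sqrt s$ under $\mathbf P_0$ converges in $L^1$ to the standard normal density.
\end{lemma}
\textbf{Proof:} For integer $s$ the first assertion is Stone's local limit theorem \cite{Sto}, which needs only {\bf(H2)} and {\bf(H3)}. For real $s$, condition on the tight variable $\xi_{s-\lfloor s\rfloor}$. The last assertion follows from Scheff\'e's lemma. \qed

\subsection{Evolution equation for $(Z_t)_{t\ge0}$}

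Let $f:\R\to[0,1]$ be Borel. Mark each particle alive at time $s$ independently, with probability given by $f$ at its position. Let $U_sf(x)$ be the $\P_x$-probability that some particle is marked. Thus $U_s1_A(x)=\P_x(Z_s(A)>0)$ and $U_s(1-e^{-h})(x)=1-\E_xe^{-Z_s(h)}$.

The operators $U_s$ form a monotone semigroup that commutes with translations. A union bound gives $U_s(1\wedge(f+f'))\le U_sf+U_sf'$. The standard evolution equation (see \cite[Lemma 2.7]{HRS}) is
\begin{equation}\label{mild}
U_sf=P_sf-\int_0^sP_{s-r}\psi(U_rf)\,\d r.
\end{equation}
In particular $U_sf\le q(s)\wedge P_sf$, and $0\le U_sf'-U_sf\le P_s(f'-f)$ if $f\le f'$. For a constant $v$ we write $\Phi_s(v):=U_sv$, so that $\Phi_s(q(\tau))=q(\tau+s)$.

\begin{lemma}\label{lem:jensen}
We have $P_s\Phi_s(f)\le U_sf\le\Phi_s(P_sf)$.
\end{lemma}
\textbf{Proof:} Put $F=1-f$. Condition on the genealogy up to time $s$, and let $X_1,\dots,X_N$ be the positions at time $s$. Each $X_i$ is distributed as $\xi_s$, so H\"older's inequality gives $\E_x\prod_iF(X_i)\le P_s(F^N)(x)$.

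We also have $\E_x\prod_iF(X_i)\ge(P_sF(x))^N$, by induction on the number of branchings. Indeed, if the first branching occurs at time $r$, the induction hypothesis bounds the left-hand side from below by $\mathbf E_x[(P_{s-r}F(\xi_r))^N]$, and Jensen's inequality applies. It remains to average over the genealogy, using $\E(1-v)^N=1-\Phi_s(v)$. \qed

We call a family of functions \emph{localized} if there is $R\ge1$ such that each member $f$ satisfies
\[
R^{-1}\lambda1_J\le f\le\lambda1_{[-R,R]}
\]
for some $\lambda\in[0,1]$ and some interval $J$ of length $1/R$. Examples are $1_A$ and $\{1-e^{-\lambda h}:0\le\lambda\le1\}$ with $h\in\mathcal H$. Put
\[
G_f(s):=\int_0^s\|U_rf\|_1\,\d r,\qquad H_f(s):=G_f(s)+\int x^2f(x)\,\d x.
\]

\begin{lemma}\label{lem:loc}
The following estimates hold uniformly over a localized family.

(i) $\int x^2U_sf(x)\,\d x\le H_f(s)$, and $\int_0^s\!\int|x|U_rf(x)\,\d x\,\d r\lesssim\sqrt s\,G_f(s)$ for $s\ge1$.

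(ii) $\|P_rU_sf\|_\infty\lesssim(1+r)^{-1/2}\|U_sf\|_1$ for $r,s\ge0$.

(iii) $H_f(s')^{2/3}-H_f(s)^{2/3}\le2\int_s^{s'}q(r)^{2/3}\,\d r$ for $s<s'$. In particular, $G_f(\infty)<\infty$ under {\bf(H1)} with $\alpha<5/3$.
\end{lemma}
\textbf{Proof:} (i) Integrate \eqref{mild} against $x^2$ and use {\bf(H2)}. This gives
\[
\int x^2U_sf\,\d x\le\int x^2f\,\d x+s\|f\|_1-\int_0^s(s-r)\|\psi(U_rf)\|_1\,\d r=H_f(s).
\]
Since $\|U_rf\|_1\ge e^{-K(1)r}\|f\|_1$, we have $\int x^2f\,\d x\lesssim G_f(1)$. The second bound now follows from the Cauchy--Schwarz inequality.

(ii) There are points $z_1,\dots,z_N$, with $N$ depending only on $R$, such that $f(\cdot+z)\le\sum_jf(\cdot+z_j)$ for all $|z|\le1$. By subadditivity, $\sup_{|z|\le1}U_sf(x+z)\le\sum_jU_sf(x+z_j)$. So the suprema of $U_sf$ over the intervals $[k,k+1]$, $k\in\mathbb Z$, add up to at most $N\|U_sf\|_1$. Now apply Lemma \ref{lem:stone}.

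(iii) Let $f\ne0$. For every $x_0>0$, the bound $U_sf\le q(s)$ and (i) give $\|U_sf\|_1\le2x_0q(s)+H_f(s)/x_0^2$. With $x_0=(H_f(s)/q(s))^{1/3}$ this becomes $H_f'\le3q^{2/3}H_f^{1/3}$, which we integrate. If $\alpha<5/3$, then $b>3/2$ and $q^{2/3}$ is integrable. \qed

\subsection{Initial traces}

From here to the end of Section \ref{S3} we assume {\bf(H1)}, {\bf(H2)} and {\bf(H3)}. In the lemmas, $t\to\infty$ may be taken along any sequence. Put
\[
u_t[f](r,y):=\frac{U_{rt}f(\sqrt ty)}{q(t)},\qquad\psi_t(v):=\frac{t\,\psi(q(t)v)}{q(t)}.
\]
Then $\psi_t(v)\to bv^\alpha$ uniformly on bounded sets, and the $\psi_t$ are uniformly Lipschitz on such sets. For integrable $f$ and $\phi\in C_b^2$, equation \eqref{mild} shows that $u=u_t[f]$ satisfies
\begin{equation}\label{weak}
\langle u(r),\phi\rangle=\langle u(0),\phi\rangle+\int_0^r\big(\langle u(s),\cL_t\phi\rangle-\langle\psi_t(u(s)),\phi\rangle\big)\,\d s.
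\end{equation}
Here
\[
\cL_t\phi(y):=\frac{\sigma_0^2}2\phi''(y)+t\int\big(\phi(y+z)-\phi(y)-z\phi'(y)\big)\Pi_t(\d z),\qquad\sigma_0^2+t\int z^2\,\Pi_t(\d z)=1,
\]
where $\sigma_0^2$ is the Gaussian coefficient of $\xi$. Note also that $t\int_0^r\|u(s)\|_1\,\d s=n_tG_f(rt)$.

\begin{lemma}\label{lem:inv}
Let $F_t:\R\to[0,1]$. Suppose that the functions $F_t(\sqrt t\,\cdot)/q(t)$ are uniformly bounded and converge weak-$*$ in $L^\infty$ to $W$. Then $u_t[\chi_\eps*F_t](s,y)\to V_sW(y)$ for all $\eps,s>0$ and $y\in\R$.
\end{lemma}
\textbf{Proof:} All the solutions take values in a fixed interval. We may therefore truncate $\psi_t$ and $bv^\alpha$ so that they are bounded and Lipschitz, uniformly in $t$. The Picard iterates for the rescaled equation \eqref{mild} and for \eqref{Veq} then converge at a rate independent of $t$. So it suffices to prove that each iterate converges as $t\to\infty$, locally uniformly in $y$, for every $s>0$. For the linear term this follows from the $L^1$ convergence in Lemma \ref{lem:stone}. For the later iterates it follows by induction, using the central limit theorem and dominated convergence. \qed

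We consider measures $\nu$ of two kinds. A measure of the first kind is a Radon measure on $\R$, and then we call every non-negative $\phi\in C_c(\R)$ \emph{good}. A measure of the second kind has $\nu(\{0\})=\infty$, and on each of $E_\pm$ it is either a Radon measure or $\infty\cdot\ell$. In that case a non-negative $\phi\in C_c(\R)$ is \emph{good} if $\phi(0)>0$ or $\phi$ vanishes near $0$. By (S1) and (S2), $Y_s$ is $\N_y$-a.e.\ good in both cases.

\begin{defn}\rm
A family $(F_t)$ \emph{has trace} $\nu$ if, for every good $\phi$,
\[
\lim_{r\downarrow0}\liminf_{t\to\infty}\langle u_t[F_t](r),\phi\rangle=\lim_{r\downarrow0}\limsup_{t\to\infty}\langle u_t[F_t](r),\phi\rangle=\nu(\phi).
\]
\end{defn}

\begin{lemma}\label{lem:trace}
Let $\eps>0$. Suppose that, for large $t$, $F_t^-(x')\le F_t(x)\le F_t^+(x')$ whenever $|x-x'|\le\eps$, and that $(F^\pm_t)$ have traces $\nu^\pm$. Then, for $s>0$ and $y\in\R$,
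\[
\N_y\big(1-e^{-\nu^-(Y_s)}\big)\le\liminf_{t\to\infty}u_t[F_t](s,y)\le\limsup_{t\to\infty}u_t[F_t](s,y)\le\N_y\big(1-e^{-\nu^+(Y_s)}\big).
\]
\end{lemma}
\textbf{Proof:} We prove the upper bound; the lower bound is proved in the same way. Take a sequence attaining the upper limit, and let $r_j\downarrow0$. Since $u_t[F_t^+](r)\le q(rt)/q(t)$, we may assume that $u_t[F_t^+](r_j)$ converges weak-$*$ to some $W_j$ for each $j$. Monotonicity and translation invariance give $U_{r_jt}F_t\le\chi_\eps*U_{r_jt}F_t^+$. By Lemma \ref{lem:inv},
\[
\limsup_{t\to\infty}u_t[F_t](s,y)\le V_{s-r_j}W_j(y).
\]
The bound $V_rW\le r^{-b}$ and \eqref{Veq} show that $r\mapsto V_rW(y)$ is continuous at $s$, uniformly in $W$. So, as $j\to\infty$, we may replace $V_{s-r_j}W_j(y)$ by
\[
V_sW_j(y)=\N_y\big(1-e^{-\langle W_j,Y_s\rangle}\big).
\]
Since $Y_s$ is good, $\langle W_j,Y_s\rangle\to\nu^+(Y_s)$ a.e. We conclude by dominated convergence on the set $\{w_s\ne0\}$, which has finite measure. \qed

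\section{Proof of the main results for $\alpha>1$}\label{S3}

Let $(f_t)$ be a localized family and $g\in B^+_{Lip}$. Put $g_t:=1-\exp\{-q(t)g(\cdot/\sqrt t)\}$ and $f\oplus f':=f+f'-ff'$. The next two lemmas compare $u_t[f_t](r)$, for small $r$, with the measure
\[
\nu_{t,r}:=n_t\|f_t\|_1\,\delta_0+n_tG_{f_t}(rt)\,\Pi_t.
\]

\begin{lemma}\label{lem:low}
Let $\phi\in C_c^2$ be non-negative and let $M,a>0$. There is a constant $C$ with the following property. If $r\in(0,1)$, and $\mu_t\le\nu_{t,r}$ are measures of mass at most $M$ carried by $\{0\}\cup\{|z|\ge a\}$, then
\[
\liminf_{t\to\infty}\big(\langle u_t[f_t\oplus g_t](r),\phi\rangle-\mu_t(\phi)\big)\ge\langle g,\phi\rangle-C\sqrt r.
\]
\end{lemma}
\textbf{Proof:} Put $G=G_{f_t}(rt)$, and write $\mu_t=n_t\|f'_t\|_1\delta_0+n_tG\,\Pi'(-\sqrt t\,\cdot)$. Here $f_t'\le f_t$ is a constant multiple of $f_t$, and $\Pi'\le\Pi$ is carried by $\{|z|\ge a\sqrt t\}$. Let $p$ be the mass of $\Pi'$. Then $\|f_t'\|_1+pG\le M/n_t$, and $pt\to0$ by {\bf(H2)}.

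Single out a Poisson stream of jumps of $\xi$ with intensity $\Pi'$. Let $Q_s$ be the semigroup of $\xi$ killed at the first of these jumps, so that $Q_s\le P_s$ and $Q_s1=e^{-ps}$. Put $\Pi'F(x)=\int F(x+z)\Pi'(\d z)$. By \eqref{mild}, $v(s):=U_s(f_t\oplus g_t)$ solves
\[
v(s)=Q_s(f_t\oplus g_t)+\int_0^sQ_{s-s'}\big(\Pi'v(s')-\psi(v(s'))\big)\,\d s'.
\]
We compare it with
\[
\tilde v(s):=Q_s(f'_t\oplus g_t)+\int_0^sQ_{s-s'}\Pi'U_{s'}f_t\,\d s'.
\]
By Lemma \ref{lem:loc}(ii),
\[
\tilde v(s)\le B(s):=\frac C{n_t\sqrt{1+s}}+Cq(t)+Cp\int_0^s\frac{\|U_{s'}f_t\|_1}{\sqrt{1+s-s'}}\,\d s'.
\]
The average of $B$ over $[0,rt]$ is at most $Cq(t)/\sqrt r$. Put $k(s)=\int_0^sK(B(s'))\,\d s'$. Since $K$ is concave and increasing,
\[
k(rt)\le rt\,K\big(Cq(t)/\sqrt r\big)\le C\sqrt r\,tK(q(t))\lesssim\sqrt r.
\]
Now $\psi(e^{-k}\tilde v)\le k'e^{-k}\tilde v$ and $v(s)\ge U_sf_t$. Hence $v-e^{-k}\tilde v$ solves a linear equation for the semigroup $Q$ with a bounded potential, a non-negative initial value and a non-negative source. The Feynman--Kac formula gives $v(rt)\ge e^{-C\sqrt r}\tilde v(rt)$.

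It remains to evaluate $n_t\langle\tilde v(rt),\phi_t\rangle$, where $\phi_t=\phi(\cdot/\sqrt t)$. For $s\le rt$ the adjoint semigroup satisfies
\[
|Q_s^*\phi_t-\phi_t|\le r\|\phi''\|_\infty+pt\|\phi\|_\infty.
\]
So $f_t'$ contributes $\mu_t(\{0\})\phi(0)+O(r)+o(1)$, and $f_t'g_t$ contributes $o(1)$. By the central limit theorem, $g_t$ contributes $\langle T_rg,\phi\rangle+o(1)=\langle g,\phi\rangle+O(r)+o(1)$. The source term contributes
\[
n_t\int_0^{rt}\d s\int U_sf_t(x)\,\d x\int\phi\Big(\frac{x-z}{\sqrt t}\Big)\Pi'(\d z)+O(r)+o(1).
\]
By Lemma \ref{lem:loc}(i), replacing $x-z$ by $-z$ changes this by $O(\sqrt r\,n_tGp)=O(\sqrt r)$. After this replacement the main term is the integral of $\phi$ against $\mu_t$ over $\R\setminus\{0\}$. \qed

Fix $\alpha'\in(1,\alpha)$ and an integer $m\ge2+2/(\alpha'-1)$, so that $m>2b+2$. Put
\[
\Gamma_\pm(t):=\int_{E_\pm}(1\wedge|z|)^m\,\Pi_t(\d z)=m\int_0^1x^{m-1}\pi_\pm(x^2t)\,\d x.
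\]
If $\varrho$ is regularly varying with index in $(0,m/2)$, then Potter's bounds give
\begin{equation}\label{kar}
\limsup_{t\to\infty}\varrho(t)\Gamma_\pm(t)\lesssim\limsup_{t\to\infty}\varrho(t)\pi_\pm(t)\lesssim\limsup_{t\to\infty}\varrho(t)\Pi_t(\pm[1,2]).
\end{equation}
For the first inequality, the part of the integral where $x^2t$ is bounded is $O(t^{-m/2})$. For the second, use $\pi_\pm(t)\le\sum_{j\ge0}\Pi_{4^jt}(\pm[1,2])$.

\begin{lemma}\label{lem:up}
(i) Let $\eps\in(0,1]$. For all large $t$ and all $r\in(0,1]$,
\[
\int_{\pm y>\eps}u_t[f_t](r,y)\,\d y\le C_\eps\big(1+n_tG_{f_t}(t)\Gamma_\pm(t)\big).
\]

(ii) Suppose that $n_tG_{f_t}(t)\Gamma_\pm(t)$ is bounded, and let $\phi\in C_c^2(E_\pm)$ be non-negative. There is a constant $C$ such that, for $r\in(0,1)$,
\[
\limsup_{t\to\infty}\big(\langle u_t[f_t](r),\phi\rangle-\nu_{t,r}(\phi)\big)\le C\sqrt r.
\]
\end{lemma}
\textbf{Proof:} We treat the sign $+$ and write $u=u_t[f_t]$.

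(i) Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,\eps/2]$ and to $1$ on $[\eps,\infty)$. Put $\phi=\zeta^m$, so that $|\phi''|\lesssim\zeta^{m-2}$. We have $\zeta(y+z)\le\zeta(y)$ for $z\le0$, and $\zeta(y+z)\le\zeta(y)+Cz$ for $z>0$. Taylor's formula for $z\le1$, and the bound $\phi\le1$ for $z>1$, give
\[
\phi(y+z)-\phi(y)-z\phi'(y)\lesssim z^2\zeta(y)^{m-2}+(1\wedge z)^m1_{\{z>0\}}.
\]
Hence $\cL_t\phi\le C_*\zeta^{m-2}+C_*t\Gamma_+(t)$ for some constant $C_*$.

By Potter's bounds, $\psi_t(v)\gtrsim v^{\alpha'}$ for $1\le v\le1/q(t)$. So if $C_*v\zeta^{m-2}>\psi_t(v)\zeta^m$, then either $v\le1$ or $v^{\alpha'-1}\zeta^2\lesssim1$. In both cases $v\zeta^{m-2}\lesssim1$, by the choice of $m$. Therefore
\[
C_*u\zeta^{m-2}\le\psi_t(u)\phi+C_*u\phi+C1_{(\eps/2,\eps)}.
\]
For large $t$ we have $\langle u(0),\phi\rangle=0$, and \eqref{weak} gives
\[
\langle u(r),\phi\rangle\le C_*\int_0^r\langle u(s),\phi\rangle\,\d s+C+C_*n_tG_{f_t}(t)\Gamma_+(t).
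\]
Now apply Gronwall's inequality.

(ii) Choose $\eps\in(0,1]$ with $\operatorname{supp}\phi\subset[2\eps,\infty)$. By \eqref{weak}, $\langle u(r),\phi\rangle\le\int_0^r\langle u(s),\cL_t\phi\rangle\,\d s$ for large $t$. Since $|\cL_t\phi|\le\|\phi''\|_\infty$, part (i) shows that the region $y>\eps$ contributes $O(r)$. For $y\le\eps$,
\[
\cL_t\phi(y)=t\int_{[\eps,\infty)}\phi(y+z)\Pi_t(\d z)\le t\,\Pi_t(\phi)+t\|\phi'\|_\infty|y|\,\eps^{-m}\Gamma_+(t).
\]
The first term contributes at most $\nu_{t,r}(\phi)$. By Lemma \ref{lem:loc}(i), the second contributes at most $C\sqrt r\,n_tG_{f_t}(t)\Gamma_+(t)\lesssim\sqrt r$. \qed

\begin{prop}\label{prop}
(i) If $n_t\|f_t\|_1\to a<\infty$, then $(f_t\oplus g_t)$ has trace $a\delta_0+g\ell$.

(ii) Let $n_t\|f_t\|_1\to\infty$. Suppose that for each sign one of the following holds.
\begin{itemize}
\item[(a)] $n_tG_{f_t}(t)\Gamma_\pm(t)$ is bounded, and $\nu_{t,r}\to\nu$ vaguely on $E_\pm$ for every $r\in(0,1)$.
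\item[(b)] $\nu=\infty\cdot\ell$ on $E_\pm$, and $\nu_{t,r}(J)\to\infty$ for every $r\in(0,1)$ and every open interval $J\subset E_\pm$.
\end{itemize}
Then $(f_t\oplus g_t)$ has trace $\infty\delta_0+\nu+g\ell$.
\end{prop}
\textbf{Proof:} By approximation from above and below, it suffices to consider good $\phi\in C_c^2$. We use $U_s(f_t\oplus g_t)\le U_sf_t+P_sg_t$ for the upper bounds.

(i) The lower bound is Lemma \ref{lem:low} with $\mu_t=n_t\|f_t\|_1\delta_0$. By $U_sf_t\le P_sf_t$ and the central limit theorem, the upper limit at time $r$ is at most $aT_r\phi(0)+\langle T_rg,\phi\rangle$. Let $r\downarrow0$.

(ii) If $\phi(0)>0$, apply Lemma \ref{lem:low} with $\mu_t=M\delta_0$, and let $r\downarrow0$ and then $M\to\infty$. If $\phi$ is positive somewhere on a half-line of type (b), do the same with a part of $\nu_{t,r}$ of mass $M$, carried by an interval on which $\phi$ is bounded below. In both cases the limit is infinite. Otherwise $\phi$ has compact support in the union of the half-lines of type (a). Then we use Lemma \ref{lem:up}(ii), and Lemma \ref{lem:low} with $\mu_t$ the restriction of $\nu_{t,r}$ to $\operatorname{supp}\phi$. \qed

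We shall apply these results to
\[
F_t:=(1-e^{-\lambda_th})\oplus g_t,\qquad\text{for which}\qquad1-u_t[F_t](1,y)=\Q_{t,y}\big(e^{-\lambda_tZ_t(h)-Z^{(t)}(g)}\big).
\]
Let $\eta>0$. Since $h$ is Riemann integrable, there are $\eps>0$ and continuous $h^\pm\ge0$, supported in a bounded set independent of $\eta$, such that
\[
h^-(x')\le h(x)\le h^+(x')\ \text{ for }|x-x'|\le\eps,\qquad\ell(h^+-h^-)\le\eta.
\]
Define $F_t^\pm$ with $h^\pm$ and $(g\pm\eta)\vee0$ in place of $h$ and $g$. These functions satisfy the inequalities required in Lemma \ref{lem:trace}. In each proof below we compute the traces of $(F_t^\pm)$, apply Lemma \ref{lem:trace}, and let $\eta\downarrow0$.

Convergence of the Laplace functionals for $h=0$ and all $g\in B^+_{Lip}$ gives weak convergence of $Z^{(t)}$, and hence tightness. The joint Laplace functionals, with $h$ replaced by its positive multiples, then identify the joint limit laws.

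\medskip
\noindent\textbf{Proof of Theorem \ref{thm1}:} Take $\lambda_t=1/n_t$. Then $n_t\|1-e^{-\lambda_th^\pm}\|_1\to\ell(h^\pm)$. By Proposition \ref{prop}(i) and Lemma \ref{lem:trace}, for every $s>0$,
\begin{equation}\label{thm1s}
u_t[F_t](s,y)\to\N_y\big(1-e^{-\ell(h)Y_s(0)-w_s(g)}\big).
\end{equation}
The theorem is the case $s=1$. \qed

\noindent\textbf{Proof of Theorem \ref{thm2}:} Take $\lambda_t=1$, and put $f=1-e^{-h}$ and $f^\pm=1-e^{-h^\pm}$. By Lemma \ref{lem:loc}(iii), $G_{f^\pm}(rt)\to G_{f^\pm}(\infty)\in(0,\infty)$ when $\eta$ is small. On a half-line of type (a), $n_t\Gamma_\pm(t)$ is bounded by \eqref{kar}. So Proposition \ref{prop}(ii) applies, with the measure $G_{f^\pm}(\infty)\nu$.

We have $\|U_sf^+-U_sf^-\|_1\le\eta$, and $\|U_sf^+\|_1\le\|U_s1_{[-R,R]}\|_1$ for a fixed $R$. The last function is integrable in $s$, so $G_{f^\pm}(\infty)\to G_f(\infty)$ as $\eta\downarrow0$. Therefore
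\[
\Q_{t,y}\big(e^{-Z_t(h)-Z^{(t)}(g)}\big)\to\Q_y\big(e^{-G_f(\infty)\Theta_\nu-w_1(g)}\big).
\]
By Campbell's formula, $\E e^{-\Xi_a(h)}=e^{-aG_f(\infty)}$. This proves the convergence in law. The remaining assertions follow because $Z_t(A)$ takes values in $\{0,1,\dots,\infty\}$, in which $0$ is an isolated point. \qed

Theorem \ref{thm3} needs the behavior of $G_f$ for small $f$.

\begin{lemma}\label{lem:cap}
Let $\alpha<5/3$ and $h\in\mathcal H$, and put $f_s=1-e^{-h/n_s}$. Then $0<\kappa<\infty$, and
\[
\frac{n_s}sG_{f_s}(s')\to\kappa\,\ell(h)^\theta\qquad\text{as }s\to\infty\text{ and }s'/s\to\infty.
\]
\end{lemma}
\textbf{Proof:} Put $a=\ell(h)$ and $v_a(r,y)=\N_y(1-e^{-aY_r(0)})$. By \eqref{thm1s}, $u_s[f_s](r,y)\to v_a(r,y)$. For fixed $r$ these functions are uniformly bounded, and their second moments are bounded by Lemma \ref{lem:loc}(i). So their $L^1$ norms, which are at most $a$, converge too. For each $N>0$ we get
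\[
\frac{n_s}sG_{f_s}(Ns)=\int_0^N\|u_s[f_s](r)\|_1\,\d r\to\int_0^N\|v_a(r)\|_1\,\d r.
\]
The same limit holds with $H_{f_s}$ in place of $G_{f_s}$. By Lemma \ref{lem:loc}(iii) and Karamata's theorem,
\[
\Big(\frac{n_s}s\Big)^{2/3}\big(H_{f_s}(\infty)^{2/3}-H_{f_s}(Ns)^{2/3}\big)\le\frac2{s\,q(s)^{2/3}}\int_{Ns}^\infty q^{2/3}\,\d r\to\frac{2N^{1-2b/3}}{2b/3-1}.
\]
The right-hand side tends to $0$ as $N\to\infty$. Hence $\int_0^\infty\|v_a(r)\|_1\,\d r$ is finite and is the required limit. It is clearly positive. By scaling, $v_a(r,y)=\lambda^bv_1(\lambda r,\sqrt\lambda y)$ with $\lambda=a^{1/(b-1/2)}$. So the integral equals $\lambda^{b-3/2}\kappa=\kappa a^\theta$. \qed

\noindent\textbf{Proof of Theorem \ref{thm3}:} The function $n_s/s$ is continuous and regularly varying with index $b-3/2>0$. Its value at $\tau_t$ is $n_t\pi(t)$. This tends to infinity, and it is $o(n_t/t)$ by {\bf(H2)}. Hence $\tau_t\to\infty$, $\tau_t/t\to0$ and $1\ll k_t\ll n_t$.

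Take $\lambda_t=1/k_t$ and $f_t^\pm=1-e^{-h^\pm/k_t}$. Then $n_t\|f_t^\pm\|_1\to\infty$. By Lemma \ref{lem:cap}, for every $r>0$,
\[
n_tG_{f_t^\pm}(rt)\,\pi(t)\to\kappa\,\ell(h^\pm)^\theta.
\]
Moreover $\Pi_t/\pi(t)\to\nu$ vaguely on $\R\setminus\{0\}$. Since $2\le\rho\le2b-1<m$, \eqref{kar} gives $\Gamma_+(t)+\Gamma_-(t)\lesssim\pi(t)$. So case (a) of Proposition \ref{prop}(ii) applies on both half-lines, and
\[
\Q_{t,y}\big(e^{-Z_t(h)/k_t-Z^{(t)}(g)}\big)\to\Q_y\big(e^{-\kappa\ell(h)^\theta\Theta_\nu-w_1(g)}\big).
\]
This is the Laplace functional of the stated limit. \qed

\noindent\textbf{Proof of Theorem \ref{thm4}:} (i) Let $F(y)$ be the limit. Since
\[
u_t[1_A](r,y)=\frac{q(rt)}{q(t)}\,\Q_{rt,y/\sqrt r}(Z_{rt}(A)>0),
\]
we have $u_t[1_A](r,y)\to r^{-b}F(y/\sqrt r)$, boundedly for $r$ bounded away from $0$. For $\phi\in C_c^\infty$, Taylor's formula and {\bf(H2)} give $\cL_t\phi\to\phi''/2$ in $L^1$. Passing to the limit in \eqref{weak} between positive times, we see that $r^{-b}F(y/\sqrt r)$ solves $\partial_rv=\frac12\partial_y^2v-bv^\alpha$ in the sense of distributions.

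By parabolic regularity, this function agrees a.e.\ with a classical solution $v\le r^{-b}$, which is positive by Theorem \ref{thm1}. Then $v(r+s)=V_sv(r)$ and $v(r,y)=r^{-b}v(1,y/\sqrt r)$, and $F=v(1,\cdot)$ a.e.

The initial trace of $v$, given by (S3), inherits this scale invariance. So each half-line either lies in $\Lambda$ or carries a finite multiple of $|z|^{-2b}\d z$. Also $0\in\Lambda$, by Lemma \ref{lem:low}. Thus the constant family $1_A$ has trace $\infty\delta_0+\Capa(A)\nu_c$ for some $c\in[0,\infty]^2$. Letting $r\downarrow0$ in $v(1+r,y)=\N_y(1-e^{-\langle v(r),Y_1\rangle})$ gives $v(1,\cdot)=F_c$.

If $n_t\pi_+(t)$ is bounded, then $c_+<\infty$ by \eqref{kar} and Lemma \ref{lem:up}(i). Conversely, let $c_+<\infty$. Suppose that $n_t\Pi_t([1,2])\to\infty$ along a sequence. Then Lemma \ref{lem:low}, with $\mu_t$ of arbitrarily large mass carried by $[1,2]$, makes the trace infinite on $[1/2,3]$, which is a contradiction. So $n_t\Pi_t([1,2])$ is bounded. By \eqref{kar}, so are $n_t\pi_+(t)$ and $n_t\Gamma_+(t)$.

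Now $G_{1_A}(rt)\to\Capa(A)$. Lemmas \ref{lem:low} and \ref{lem:up}(ii) therefore show that every vague limit point of $n_t\Pi_t$ on $E_+$ equals $\nu_c$. Since $n_t\Pi_t((x,\infty))\lesssim n_t/n_{x^2t}\to x^{1-2b}$, no mass escapes to infinity. Hence $n_t\pi_+(t)\to c_+$. The other sign is symmetric.

(ii) Assume \eqref{crit}, and let $f=1-e^{-h}$ with $h\in\mathcal H$. The function $n_tI(t)$ is regularly varying with index $1\vee(b-\frac12)$. So \eqref{kar} gives $n_tI(t)\Gamma_\pm(t)\to0$. Recall that $I'(t)=1/n_t$ and $u_t[f](1,\cdot)\le1$. By Lemma \ref{lem:up}(i) with $\eps=r=1$, for large $t$,
\[
G_f'(t)=\frac{\|u_t[f](1)\|_1}{n_t}\le I'(t)\Big(C+\frac{G_f(t)}{2I(t)}\Big).
\]
Thus $(G_f/\sqrt I)'\le CI'/\sqrt I$, and so $G_f(t)\lesssim I(t)$ for large $t$. Hence $n_tG_f(t)\Gamma_\pm(t)\to0$, and Proposition \ref{prop}(ii) applies with $\nu=0$.

It follows that $(Z^{(t)},Z_t(A))$ under $\Q_{t,y}$ converges in law to $(w_1,\infty\cdot1_{\{Y_1(0)>0\}})$. This convergence holds jointly with that of Theorem \ref{thm1}, because all the limits are functions of $w_1$. Both assertions follow.

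Conversely, assume that the limit is $\Q_y(Y_1(0)>0)$. If $\alpha>5/3$, then $n_tI(t)\lesssim t$, and \eqref{crit} follows from {\bf(H2)}. So let $\alpha\le5/3$, in which case $I$ is slowly varying. Theorem \ref{thm1} and Fatou's lemma give $\|U_s1_A\|_1\gtrsim1/n_s$ for large $s$. Hence there is $c_0>0$ such that, for each $r>0$, $G_{1_A}(rt)\ge c_0I(t)$ for large $t$.

Take a non-negative $\phi\in C_c^2(\R\setminus\{0\})$ equal to $1$ on $J=\{1\le|z|\le2\}$. By Lemma \ref{lem:low} with $M=1$ and by scaling,
\[
\limsup_{t\to\infty}\ 1\wedge\big(c_0n_tI(t)\Pi_t(J)\big)\le\int\N_y(Y_r(0)>0)\phi(y)\,\d y+C\sqrt r.
\]
By (S2), the right-hand side tends to $0$ as $r\downarrow0$. Now \eqref{crit} follows from \eqref{kar}. \qed

\section{Proof of Theorem \ref{thm5}}\label{S4}

In this section we assume {\bf(H1')}, {\bf(H2)} and {\bf(H3)}. Put $L(t)=\log(1/q(t))$, so that $\omega(\sqrt t)=L(D(t))$. Since $L'=1/D$ and $D$ is increasing, $L$ is concave and
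\begin{equation}\label{Lq}
\frac\Delta{D(s+\Delta)}\le\log\frac{q(s)}{q(s+\Delta)}\le\frac\Delta{D(s)},\qquad s,\Delta\ge0.
\end{equation}
If $\gamma<1$, then $L$ is regularly varying with index $1-\gamma$. We study the ratio
\[
\cR_\tau(t,x):=\frac{U_t(q(\tau)1_A)(x)}{q(t+\tau)}\in[0,1],\qquad\text{so that}\quad\cR_0(t,\sqrt ty)=\Q_{t,y}(Z_t(A)>0).
\]
If $\gamma<1$, we allow $0\le\tau\le BD(t)$, where $B$ is an arbitrary constant. If $\gamma=1$, we take $\tau=0$. We first bound $\cR_\tau$ between Gaussian functions with crude constants, and then show that such bounds improve themselves.

The set $A$ contains an interval. By Lemma \ref{lem:stone} and the central limit theorem, we can fix $s_*\ge1$ and $C_0>0$ such that
\begin{equation}\label{sstar}
\mathbf P_x(|\xi_s|\le\sqrt s)\ge e^{-C_0},\qquad\sqrt s\,P_s1_A(x)\ge e^{-C_0}\qquad(s\ge s_*,\ |x|\le2\sqrt s).
\end{equation}

\begin{lemma}\label{lem:1low}
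Fix $\eps\in(0,1/2)$. There is a constant $C_1$ such that the following holds for all large $t$. Let $x_0\in\R$ and $\tau\le t^{1-2\eps}$. Suppose that $U_sf(x)\ge q(\tau)$ whenever $s\in[s_*,2s_*]$ and $|x-x_0|\le\sqrt s$. Then
\[
U_tf(x)\ge q(t+\tau+C_1D(t))\ge e^{-C_1}q(t+\tau)\qquad\text{for }|x-x_0|\le\sqrt t.
\]
\end{lemma}
\textbf{Proof:} Write $t=s_N$, where $s_k=2^ks_0$ and $s_0\in[s_*,2s_*)$. Put $t_0=s_0+\tau$, and define $t_{k+1}$ by $q(t_{k+1})=e^{-C_0}q(t_k+s_k)$. Lemma \ref{lem:jensen} gives $U_{s_{k+1}}f\ge P_{s_k}\Phi_{s_k}(U_{s_k}f)$. By \eqref{sstar} and induction, $U_{s_k}f(x)\ge q(t_k)$ for $|x-x_0|\le\sqrt{s_k}$. By \eqref{Lq},
\[
t_{k+1}\le t_k+s_k+C_0D(t_{k+1}).
\]
Since $D(s)=o(s)$, this implies $t_{k+1}\le2^\eps(t_k+s_k)+C$. Hence $t_k\le C(s_k+2^{\eps k}\tau)\le C(s_k+t^{1-\eps})$. Summing the displayed inequality and using Potter's bounds, we get
\[
t_N-t-\tau\le C_0\sum_{k=1}^ND(2Cs_k)+C_0ND(2Ct^{1-\eps})\le C_1D(t).
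\]
The last inequality in the statement follows from \eqref{Lq}. \qed

We use $\eps=(1-\gamma)/4$ if $\gamma<1$, and $\eps=1/4$ if $\gamma=1$. Let $f=q(\tau)1_A$. For $s\in[s_*,2s_*]$ and $|x|\le\sqrt s$, Lemma \ref{lem:jensen} and \eqref{sstar} give $U_sf(x)\ge q(s+\tau)P_s1_A(x)\gtrsim q(\tau)$. For large $t$ this is at least $q(\tau+D(t))$ if $\gamma<1$, by \eqref{Lq}. If $\gamma=1$, it is at least $q(\sqrt t)$, and $\sqrt t\le D(t)$. In both cases Lemma \ref{lem:1low} gives, for large $t$,
\begin{equation}\label{core}
\cR_\tau(t,x)\ge e^{-C_1-1}\qquad\text{for }|x|\le\sqrt t.
\end{equation}

\begin{lemma}\label{lem:1up}
Assume $\gamma<1$ and \eqref{weib}. There are $c_1,C>0$ such that, for all $y_0\ge1$ and $B>0$,
\[
\limsup_{t\to\infty}\ \sup_{\tau\le BD(t)}\ \sup_{|x|\ge y_0\sqrt t}\cR_\tau(t,x)\le Ce^{-c_1y_0^2}.
\]
\end{lemma}
\textbf{Proof:} \textbf{Step 1.} We prove a bound of Fuk--Nagaev type. For every $M>0$, all large $\Delta$ and all $s\le\Delta^3$,
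\begin{equation}\label{FN}
\mathbf P_0(|\xi_s|\ge\Delta)\le3\exp\Big\{-\min\Big(\frac{\Delta^2}{16s},M\omega(\Delta)\Big)\Big\}.
\end{equation}
By \eqref{weib}, a jump of size greater than $\Delta$ occurs before time $s$ with probability at most $e^{-M\omega(\Delta)}$. Removing these jumps changes the mean by at most $1$.

Let $|\lambda|\le4M\omega(\Delta)/\Delta$. By Potter's bounds, $|\lambda z|\le CM\omega(|z|)$ for $1\le|z|\le\Delta$. Also $\int_{|z|>1}z^2e^{CM\omega(|z|)}\Pi(\d z)<\infty$ by \eqref{weib}. By dominated convergence, the logarithmic moment generating function of the centered truncated process at time $s$ is at most
\[
\frac{s\lambda^2}2\Big(\sigma_0^2+\int_{|z|\le\Delta}z^2e^{|\lambda z|}\,\Pi(\d z)\Big)\le s\lambda^2
\]
for large $\Delta$. Chernoff's bound at level $\Delta/2$, with $|\lambda|=\min(\Delta/(4s),4M\omega(\Delta)/\Delta)$, gives \eqref{FN}.

\textbf{Step 2.} Write $t=s_N$, where $s_k=2^ks_0$ and $s_0\in[D(t),2D(t))$. Put $\eta=\min(\gamma,1-\gamma)/4$ and
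\[
\Delta_k=c_2y_0\sqrt t\,\big(2^{-\eta k}+2^{-\eta(N-k)}\big),\qquad\sigma=c_1y_0^2D(t).
\]
Here $c_2=c_2(\eta)$ is chosen so that $\Delta_0+\sum_{k<N}\Delta_k\le y_0\sqrt t/2$. We claim that, if $c_1$ is small enough, independently of $y_0$ and $B$, then for large $t$
\begin{equation}\label{two}
\mathbf P_0(|\xi_{s_k}|\ge\Delta_k)\le3e^{-\sigma/D(s_k)}\quad(0\le k<N),\qquad\mathbf P_0(|\xi_{s_0}|\ge\Delta_0)\le q(\sigma).
\end{equation}
Since $\Delta_k\ge c_2\sqrt{s_k}$, we may apply \eqref{FN}. For the Gaussian term, Potter's bounds give
\[
\frac{\Delta_k^2}{s_k}\ge c_2^2y_0^2\Big(\frac t{s_k}\Big)^{1-2\eta},\qquad\frac\sigma{D(s_k)}\le Cc_1y_0^2\Big(\frac t{s_k}\Big)^{\gamma+\eta}.
\]
As $\gamma+\eta\le1-2\eta$, we can choose $c_1$ so that $\Delta_k^2/(16s_k)\ge\sigma/D(s_k)$. For the other term, with constants depending on $y_0$,
\[
\omega(\Delta_k)\gtrsim2^{-\eta k}\omega(\sqrt t),\qquad\frac\sigma{D(s_k)}\lesssim2^{-\eta k}\frac{D(t)}{D(D(t))}\le2^{-\eta k}\omega(\sqrt t).
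\]
So the first part of \eqref{two} follows on taking $M$ large. The second part also follows, since $L(\sigma)\lesssim\omega(\sqrt t)$ and $\Delta_0^2/s_0\gtrsim t/D(t)\gg\omega(\sqrt t)$.

\textbf{Step 3.} Let $f=q(\tau)1_A$. Define
\[
x_0=\frac{\sqrt t}2+\Delta_0,\quad x_{k+1}=x_k+\Delta_k,\qquad\sigma_{(0)}=\sigma,\quad\sigma_{(k+1)}=\big(\sigma_{(k)}-2D(s_k+\tau+\sigma)\big)\vee0.
\]
We show by induction that
\begin{equation}\label{ind}
U_{s_k}f(x)\le q(s_k+\tau+\sigma_{(k)})\qquad\text{for }|x|\ge x_k.
\end{equation}
For $|x|\ge x_0$ and large $t$, \eqref{two} and the concavity of $L$ give $P_{s_0}f(x)\le q(\tau)q(\sigma)\le q(\tau+\sigma)$. So the case $k=0$ follows from Lemma \ref{lem:jensen}.

We always have $U_sf\le q(s+\tau)$, so in the induction step we may assume that $\sigma_{(k+1)}>0$. For $|x|\ge x_{k+1}$, by \eqref{ind}, \eqref{two} and \eqref{Lq},
\begin{align*}
P_{s_k}U_{s_k}f(x)&\le q(s_k+\tau+\sigma_{(k)})+3e^{-\sigma/D(s_k)}q(s_k+\tau)\\
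&\le4q(s_k+\tau+\sigma_{(k)})\le q(s_k+\tau+\sigma_{(k+1)}).
\end{align*}
Applying $\Phi_{s_k}$ and Lemma \ref{lem:jensen} completes the induction.

Finally, $x_N\le y_0\sqrt t$, and for large $t$
\[
\sigma-\sigma_{(N)}\le2\sum_{k<N}D(2s_k)+2ND(2\tau+2\sigma)\le CD(t).
\]
The constant $C$ does not depend on $B$ or $y_0$, because $ND(2\tau+2\sigma)\le t^{\gamma^2+o(1)}=o(D(t))$. By \eqref{Lq}, $\cR_\tau(t,x)\le\exp\{-\sigma_{(N)}/D(t+\tau+\sigma)\}$ for $|x|\ge y_0\sqrt t$. Since $D(t+\tau+\sigma)\sim D(t)$, the lemma follows. \qed

For $a\ge0$ and $c\in\R$ put $e_{a,c}(y)=\exp\{-ay^2/2-c\}$. We call $(a,c)$ a \emph{lower pair} if $\cR_\tau(t,\sqrt ty)\ge e_{a,c}(y)-o(1)$ as $t\to\infty$, uniformly for bounded $y$ and $\tau\le BD(t)$, for every $B$. \emph{Upper pairs} are defined by the reverse inequality. Each of these two classes is closed under limits.

\begin{lemma}\label{lem:rec}
Let $r\in(0,1)$ and $\mu=r^\gamma$. Define $\mathcal T(a,c)=(a',c')$ by
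\[
\frac1{a'}=\frac ra+1-r,\qquad c'=c+\frac12\log\Big(1+\frac{(1-r)a}r\Big),
\]
with $a'=0$ if $a=0$. If $(a,c)$ is a lower pair, then so is $\mathcal T(\mu a,\mu c)$. If $(a,c)$ is an upper pair, then so is $\mu\mathcal T(a,c)$. The same holds when pairs are defined with $\tau=0$ only.
\end{lemma}
\textbf{Proof:} Put $\Psi_t(v)=\Phi_{(1-r)t}(v\,q(rt+\tau))/q(t+\tau)$ for $v\in[0,1]$. By Lemma \ref{lem:jensen},
\begin{equation}\label{rec}
\mathbf E_x\Psi_t\big(\cR_\tau(rt,\xi_{(1-r)t})\big)\le\cR_\tau(t,x)\le\Psi_t\big(\mathbf E_x\cR_\tau(rt,\xi_{(1-r)t})\big).
\end{equation}
By \eqref{Lq} and {\bf(H1')}, $q(s+xD(s))/q(s)\to e^{-x}$ as $s\to\infty$. Fix $v\in(0,1)$, and write $v\,q(rt+\tau)=q(rt+\tau+\Delta)$. Then $\Delta\sim D(rt)\log(1/v)\sim\mu D(t)\log(1/v)$, and so
\[
\Psi_t(v)=\frac{q(t+\tau+\Delta)}{q(t+\tau)}\to v^\mu.
\]
This holds uniformly in $\tau\le BD(t)$ and, by monotonicity, uniformly in $v\in[0,1]$. The lemma now follows from \eqref{rec}, the central limit theorem and the Gaussian integral $T_{1-r}[e_{a,c}(\cdot/\sqrt r)]=e_{\mathcal T(a,c)}$. \qed

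\noindent\textbf{Proof of Theorem \ref{thm5}:} \textbf{Step 1: sufficiency in (i).} By \eqref{core} and the left-hand inequality of \eqref{rec} with $r=1/2$, there is $c_3>0$ such that
\[
\cR_\tau(t,\sqrt ty)\ge c_3\,T_{1/2}1_{[-1/2,1/2]}(y)-o(1).
\]
Since $T_{1/2}1_{[-1/2,1/2]}(y)\gtrsim e^{-2y^2}$, there is a lower pair with $a>0$. This argument also works for $\gamma=1$.

Let $\gamma<1$ and assume \eqref{weib}. Lemma \ref{lem:1up} and the bound $\cR_\tau\le1$ give an upper pair with $a>0$. Fix $r$, and iterate the two maps of Lemma \ref{lem:rec}. Each map acts on $1/a$ as an affine map with slope $r/\mu<1$. For given $a$, it acts on $c$ as an affine map with slope $\mu<1$. Hence the iterates converge to the fixed points, which are
\[
(a_r,c_r)=\Big(\frac{1-r^{1-\gamma}}{1-r},\ \frac{(1-\gamma)\log(1/r)}{2(1-r^\gamma)}\Big)\qquad\text{and}\qquad r^\gamma(a_r,c_r).
\]
The first is a lower pair and the second is an upper pair. As $r\uparrow1$, both tend to $(1-\gamma,\frac{1-\gamma}{2\gamma})$. So $\cR_\tau(t,\sqrt ty)$ converges to the right-hand side of \eqref{gauss}, uniformly in $\tau\le BD(t)$. Taking $\tau=0$ proves \eqref{gauss}.

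Taking $\tau=BD(t)$ with $B>0$, we get
\[
\E_{\sqrt ty}\big(1-(1-q(\tau))^{Z_t(A)}\,\big|\,Z_t(A)>0\big)=\frac{q(t+\tau)\,\cR_\tau(t,\sqrt ty)}{q(t)\,\cR_0(t,\sqrt ty)}\to e^{-B}.
\]
Here $\log(1/q(\tau))\sim B^{1-\gamma}\omega(\sqrt t)$. Let $x'<B^{1-\gamma}<x''$. The integrand tends to $0$ uniformly on $\{\log Z_t(A)\le x'\omega(\sqrt t)\}$, and to $1$ uniformly on $\{\log Z_t(A)>x''\omega(\sqrt t)\}$. Since $B$ is arbitrary, \eqref{yag1} follows.

\textbf{Step 2: the effect of one jump.} Let $J=[z,z+1]$ with $|z|$ large, and put $p=\Pi(J)$. Let $s\in[s_*,2s_*]$ and $|x+z|\le\sqrt s$. Counting only the paths with exactly one jump in $J$, we get
\[
P_s1_A(x)\ge s\int_J\big(P_s1_A(x+z')-ps\big)\,\Pi(\d z')\gtrsim p
\]
by \eqref{sstar}. By Lemma \ref{lem:jensen}, $U_s1_A(x)\ge c_4\Pi(J)$ for a constant $c_4>0$. Lemma \ref{lem:1low} therefore gives the following, for $\gamma<1$, fixed $B$ and large $t$:
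\begin{equation}\label{jump}
\text{if }\ c_4\Pi(J)\ge q(BD(t)),\quad\text{then }\ \cR_0(t,x)\ge e^{-B-C_1}\ \text{ for }|x+z|\le\sqrt t.
\end{equation}

\textbf{Step 3: necessity in (i).} Suppose that \eqref{weib} fails. Then there are $M>0$ and points $z_k$ of one sign, with $|z_k|\to\infty$, such that $\Pi([z_k,z_k+1])\ge e^{-M\omega(|z_k|)}$. Otherwise, summing over unit intervals would give \eqref{weib}.

Fix $y\ne0$ of the opposite sign and put $t_k=z_k^2/y^2$, so that $\sqrt{t_k}\,y=-z_k$. We have $\omega(|z_k|)\sim|y|^{2\gamma(1-\gamma)}L(D(t_k))$. So, for large $k$, the hypothesis of \eqref{jump} holds with $B=(2M)^{1/(1-\gamma)}|y|^{2\gamma}$. Hence
\[
\limsup_{t\to\infty}\cR_0(t,\sqrt ty)\ge\exp\big\{-C_1-(2M)^{1/(1-\gamma)}|y|^{2\gamma}\big\}.
\]
Since $\gamma<1$, this contradicts \eqref{gauss} for large $|y|$.

\textbf{Step 4: proof of (ii).} Here we use pairs with $\tau=0$. Let $\gamma=1$, and start from the lower pair found in Step 1. Now $\mu=r$, so each application of Lemma \ref{lem:rec} increases $1/a$ by $1-r$. Thus $a\to0$, and then $c\to0$. So $(0,0)$ is a lower pair, as required.

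Let $\gamma<1$ and $y\in\R$. Choose an open interval $J'\subset(y-\frac14,y+\frac14)$ with $0\notin\overline{J'}$. The set $-\sqrt tJ'$ is covered by $O(\sqrt t)$ unit intervals, and $\log t=o(\omega(\sqrt t))$. So one of these intervals has $\Pi$-measure at least $e^{-o(\omega(\sqrt t))}$. By \eqref{jump} with $B=1$, $\cR_0(t,x)\ge e^{-1-C_1}$ for $|x-\sqrt ty|\le\sqrt t/2$ and large $t$. Since $y$ is arbitrary, $(0,1+C_1)$ is a lower pair. By Lemma \ref{lem:rec}, so is $(0,\mu^k(1+C_1))$ for every $k$. Letting $k\to\infty$ completes the proof. \qed

\end{document}
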